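\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\erf}{\mathop{\mathrm{erf}}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}

\begin{document}

\title{Exact stationary states of noisy bistable and multistable systems
with delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary statistics of whole trajectories is found exactly for a class
of nonlinear Langevin equations and jump processes with delayed feedback, at
arbitrary noise intensity and delay. The class is defined by one commutation
relation. For finitely many states with two-way transitions, we prove that it
contains every delayed process that is reversible in time. Correlation
functions within the delay interval are given by a trace formula. For jump
processes we also obtain the correlations at all lags and the residence times.
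The solved examples include the quartic double well with a state-dependent
feedback gain, the delayed phase oscillator, the biased two-state model, and a
ring of any number of bistable elements. The Tsimring--Pikovsky
autocorrelation function is the symmetric two-level case of the trace formula.
The linear response of their two-state model is found exactly and differs from
the original expression by an explicit factor.
\end{abstract}

\maketitle

Noise makes a bistable system hop between its states, and a delayed feedback
correlates each hop with earlier ones. Lasers \cite{houlihan} and networks of
magnetic tunnel junctions \cite{zhang} are among the systems in which this
interplay is being studied. Its theory is difficult because the equation for
the one-time distribution contains the two-time distribution, and so on
without end. Linear Langevin equations with delay can be solved \cite{km}.
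Nonlinear ones are usually treated by expansions in the delay
\cite{guillouzic,valido} or in the feedback \cite{frank05}, by closures
\cite{loos}, or numerically \cite{antary}. Boltzmann states are known when the
noise is colored so as to satisfy a fluctuation--dissipation relation
\cite{holubec}, but that construction does not cover white noise.

More is known after a reduction to two states. Tsimring and Pikovsky \cite{tp}
calculated the autocorrelation function and the spectrum of a symmetric
two-state model with delayed rates. Its residence times were studied in
Ref.~\cite{masoller}, and Fischer and Imkeller \cite{fi} derived them from the
exact stationary law of a discrete-time version. Moment equations also close
for a unidirectional ring \cite{km09} and for infinitely many globally coupled
elements \cite{huber}. The closest work to ours is that of Kimizuka, Munakata,
and Rosinberg \cite{kmr}. They found that two coupled elements are reversible
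in time under a condition on the rates, and used this to obtain the
correlations at lags shorter than the delay. They left longer lags and
residence times open, and expected the method to extend to more elements.

Here we solve a class of systems that contains the two-state models of
Refs.~\cite{tp,kmr} and requires neither symmetric wells nor a two-state
reduction. Let $T$ be the delay and $F(x,y)>0$ a function of the present state
$x=x(t)$ and the delayed state $y=x(t-T)$. We consider in parallel the
Langevin equation in $\mathbb{R}^d$,
\begin{equation}
\dot x=2D\,\nabla_x\ln F(x,y)+\sqrt{2D}\,\xi(t),
\label{lang}
\end{equation}
where $\xi$ is unit Gaussian white noise, and the jump process on a finite set
with rates
\begin{equation}
w(x\to x'|y)=K(x,x')\,\frac{F(x',y)}{F(x,y)} .
\label{jump}
\end{equation}
In (\ref{jump}), $K$ is an irreducible nonnegative matrix with zero diagonal.
For (\ref{lang}) we put $K=D\nabla^2$. There we assume that $F$ is smooth,
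that $x\cdot\nabla_x\ln F\le c(1+|x|^2)$ with $c$ locally bounded in $y$, and
that the same holds with the roles of the two arguments exchanged. These
bounds exclude escape to infinity in finite time.

Let a dagger denote transposition and a subscript the variable acted upon, and
define
\[
R(x|y)=\frac{K_xF(x,y)}{F(x,y)},\qquad
\tilde R(y|x)=\frac{K^\dagger_yF(x,y)}{F(x,y)} .
\]
For a jump process $R$ is the total escape rate. Our class consists of the
systems for which
\begin{equation}
R(x|y)-\tilde R(y|x)=V(x)-V(y)
\label{cond}
\end{equation}
with some function $V$. Equivalently, the kernel $F$ commutes with
\[
H=K-V .
\]
Relations of this type are known from the intertwining of two Markov processes
\cite{df}. In particular, the drift (\ref{lang}) and a wave equation like
(\ref{cond}) appear in Ref.~\cite{bps}, where $y$ is a separate Markov
diffusion. Directed spin chains with Gibbs stationary states \cite{directed}
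are also related. The new step is to close the loop, so that the process is
driven by its own past.

The Markovian state of a delayed system is a segment of trajectory of length
$T$. Let $dW$ be the free weight of a trajectory. For (\ref{lang}) it is the
Wiener measure with diffusion constant $D$, with Lebesgue measure for the
initial point. For (\ref{jump}) it is $\prod_jK(x(t_j-),x(t_j+))\,dt_j$, where
the $t_j$ are the jump times. In both cases, reading the trajectory backward
replaces $K$ by $K^\dagger$. Our main result is that under (\ref{cond}) the
unique stationary law of a segment is
\begin{equation}
dP=\frac1Z\,F\big(x(T),x(0)\big)\,
e^{-\int_0^TV(x(t))dt}\,dW ,
\label{main}
\end{equation}
provided the normalization constant $Z$ is finite. The memory thus reduces to
a single interaction between the two ends of the segment.

To prove this, draw the segment $[0,T]$ from (\ref{main}) and let the system
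run for a further time $u<T$. Write $y(t)=x(t)$ and $z(t)=x(T+t)$,
$0\le t\le u$, for the oldest and the newest pieces. Let $I_z$ be the part of
the change of $\ln F(z,y)$ that is due to the motion of $z$. For jumps it is
the sum of the increments at the jump times of $z$, and for diffusion it is
the Stratonovich integral $\int\nabla_z\ln F(z,y)\circ dz$. Define $I_y$ in
the same way. Given the past, the density of $z$ with respect to the free
weight started at $z(0)$ is
\begin{equation}
G=\exp\Big[I_z-\int_0^uR(z|y)\,dt\Big].
\label{G}
\end{equation}
For jumps this is the usual product of rates and survival probabilities. For
diffusion it is the Girsanov formula
$\ln G=\int\nabla_z\ln F\cdot dz-D\int|\nabla_z\ln F|^2dt$, rewritten in
Stratonovich form with the help of
$R=D(|\nabla_z\ln F|^2+\nabla_z^2\ln F)$.

Under the free weight, $y$ and $z$ almost surely have no common jump. In the
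diffusive case their joint law has a density with respect to two independent
Brownian motions, namely the heat kernel from $y(u)$ to $z(0)$. The chain rule
therefore gives
\[
I_y+I_z=\ln F\big(z(u),y(u)\big)-\ln F\big(z(0),y(0)\big).
\]
Together with (\ref{cond}), this yields
\begin{align}
&F\big(z(0),y(0)\big)\,e^{-\int_0^uV(y)dt}\,G\nonumber\\
&\qquad=F\big(z(u),y(u)\big)\,e^{-\int_0^uV(z)dt}\,\tilde G,
\label{swap}
\end{align}
where $\tilde G=\exp[-I_y-\int_0^u\tilde R(y|z)dt]$. Hence the law of the
trajectory on $[0,T+u]$ is
\begin{equation}
\frac1Z\,F\big(x(T+u),x(u)\big)\,e^{-\int_u^{T+u}V\,dt}\,\tilde G\,dW .
\label{joint}
\end{equation}
Since $I_y$ changes sign under time reversal, $\tilde G$ has the form
(\ref{G}). It is the probability density of $y$ run backward from $y(u)$, at
given $z$, under the dynamics built from $K^\dagger$ and $F^\dagger$. That
dynamics does not explode, so $\tilde G$ integrates to one. Integrating out
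the oldest piece in (\ref{joint}) leaves exactly (\ref{main}) on $[u,T+u]$,
which proves stationarity.

Uniqueness follows from two standard criteria. A jump process reaches a given
constant segment at time $2T$ with a probability bounded below uniformly in
the history. By Doeblin's criterion it converges exponentially fast to a
unique stationary law. For (\ref{lang}), Girsanov's formula shows that the law
of the segment after a time $2T$ is equivalent to $dW$ for every history. By
Doob's theorem \cite{dz}, a Markov process with mutually equivalent transition
probabilities has at most one stationary law, and converges to it when it
exists.

We now turn to the correlation function
$C(\tau)=\langle A(x(0))B(x(\tau))\rangle$ of two observables. By the
Feynman--Kac formula, the total weight $e^{-\int V}dW$ of the paths from $a$
to $b$ in time $t$ is $e^{tH}(a,b)$. Thus $Z=\Tr(Fe^{TH})$ and
\begin{equation}
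C(\tau)=\frac1Z\Tr\big[FA\,e^{\tau H}B\,e^{(T-\tau)H}\big],
\quad 0\le\tau\le T .
\label{trace}
\end{equation}
Higher correlations follow by inserting more observables. If $H$ and $F$ have
a common orthonormal eigenbasis, with eigenvalues $-\lambda_n$ and $F_n$, then
\begin{equation}
C(\tau)=\frac{\sum_{m,n}F_nA_{nm}B_{mn}\,
e^{-\lambda_m\tau-\lambda_n(T-\tau)}}{\sum_nF_ne^{-\lambda_nT}} .
\label{spec}
\end{equation}
The delay plays the role of the inverse temperature of a quantum system with
Hamiltonian $-H$.

For jump processes we can continue to all lags. As in the method of steps
\cite{frank02}, cut the trajectory into pieces $x_k(t)=x(kT+t)$,
$k=0,\dots,n$, and let them evolve simultaneously for $0\le t\le T$. The piece
$x_0$ has the weight (\ref{main}), and each later piece jumps with the rates
$w(x_k\to x'|x_{k-1})$. Apart from the factor $F/Z$, the product of these
weights is the path expansion of $e^{TH_n}$, where
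\[
H_ng=H_{x_0}g+\sum_{k=1}^n\sum_{x'}w(x_k\to x'|x_{k-1})
\big[g|_{x_k=x'}-g\big]
\]
for functions $g(x_0,\dots,x_n)$. Each piece must end where the next one
begins. Therefore, for $0\le u\le T$,
\begin{align}
&C(nT+u)=\frac1Z\sum_{a_0,\dots,a_{n+1}}F(a_1,a_0)A(a_0)\nonumber\\
&\ \times\langle a_0\dots a_n|e^{uH_n}B(x_n)e^{(T-u)H_n}
|a_1\dots a_{n+1}\rangle .
\label{all}
\end{align}
This is a finite matrix expression at every lag, although its dimension grows
exponentially with $n$. For $A=B$ with zero mean, the power spectrum is
\begin{equation}
S(\omega)=2\sum_{n=0}^\infty\int_0^TC(nT+u)\cos[\omega(nT+u)]\,du ,
\label{pow}
\end{equation}
and the series converges geometrically by Doeblin's criterion.

The residence times have a closed form. By (\ref{main}), the probability per
unit time of entering a state $b$ at time $T-u$ and staying there until $T$ is
$Z^{-1}e^{-V(b)u}(Fe^{(T-u)H}K)_{bb}$. Dividing by the value at $u=0$, we find
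the probability that a visit to $b$ lasts longer than $u$,
\begin{equation}
\Psi_b(u)=e^{-V(b)u}\,
\frac{(Fe^{(T-u)H}K)_{bb}}{(Fe^{TH}K)_{bb}},\quad u\le T .
\label{res}
\end{equation}
For $u>T$ the delayed state is $b$ itself, so
$\Psi_b(u)=\Psi_b(T)e^{-R(b|b)(u-T)}$.

Condition (\ref{cond}) has a physical meaning. If $K$ and $F$ are symmetric,
the backward dynamics in (\ref{joint}) is the same as the forward one, and
(\ref{main}) is invariant under reflection of the segment. The stationary
process is then reversible in time, for every $T$. The converse also holds.
Take arbitrary rates $w(x\to x'|y)$ on a finite set that, for each $y$, are
positive exactly on the edges of a fixed connected undirected graph. If the
stationary process is reversible for one $T>0$, then the rates have the form
(\ref{jump}), (\ref{cond}) with symmetric $K$ and $F$.

To see this, let $\rho(\beta)$ be the stationary density of a segment $\beta$
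with respect to its jump times, and $\pi_a>0$ the probability of the constant
segment $a$. Let $\beta$ lead from $a$ to $b$, let $\bar\beta$ be its
reflection, and let $\Pi_a(\beta)$ be the product of the rates $w(\cdot|a)$
over its jumps. The trajectory ``constant $a$, then $\beta$'' has density
$\pi_a\Pi_a(\beta)e^{-\int R(\beta|a)dt}$, where $R$ is again the escape rate.
Its mirror image has density $\rho(\bar\beta)e^{-\int R(a|\beta)dt}$.
Reversibility makes the two equal, and also gives
$\rho(\bar\beta)=\rho(\beta)$. Repeating the argument for $\bar\beta$, we
obtain
\begin{equation}
\pi_a\Pi_a(\beta)\,e^{-\int\Gamma(\beta,a)dt}
=\pi_b\Pi_b(\bar\beta)\,e^{-\int\Gamma(\beta,b)dt},
\label{rev}
\end{equation}
with $\Gamma(x,y)=R(x|y)-R(y|x)$. By continuity this holds for all jump times.

Choose a $\beta$ that visits every state, and vary its sojourn times at fixed
sum. It follows that $\Gamma(x,a)-\Gamma(x,b)$ does not depend on $x$. Fix a
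state $o$ and put $V(x)=\Gamma(x,o)$. Since $\Gamma(a,a)=0$, we get
$\Gamma(x,a)=V(x)-V(a)$, and (\ref{rev}) becomes
\begin{equation}
c_a\Pi_a(\beta)=c_b\Pi_b(\bar\beta),\qquad c_a=\pi_ae^{TV(a)} .
\label{rev2}
\end{equation}
Inserting a detour $x\to x'\to x$ into $\beta$ shows that
$w(x\to x'|a)\,w(x'\to x|a)$ does not depend on $a$. Call it $K(x,x')^2$. For
$b=a$, Eq.~(\ref{rev2}) says that the product of the ratios $w(\cdot|a)/K$
around any closed walk is one. These ratios can therefore be written as
$F(x',a)/F(x,a)$, and we may normalize $F(a,a)=c_a$. For general $b$,
Eq.~(\ref{rev2}) now reads $F(b,a)=F(a,b)$. Hence $\tilde R=R$, and the
formula for $\Gamma$ is (\ref{cond}). This completes the proof: the symmetric
case of (\ref{cond}) is the detailed balance condition for delayed rates.

Our first example is the quartic double well $U=-x^2/2+x^4/4$. We take
\[
F=e^{-[U(x)+U(y)]/2D}\,\Phi(xy),\qquad
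V=\frac{U'^2}{4D}-\frac{U''}{2}.
\]
Then $R(x|y)-V(x)=L_x\Phi/\Phi$, where
$L_x=D\partial_x^2+(x-x^3)\partial_x$, and (\ref{cond}) requires
$L_x\Phi=L_y\Phi$. Differentiation gives
\[
(L_x-L_y)\Phi(xy)=(y^2-x^2)\,(D\Phi''+xy\,\Phi').
\]
This vanishes for $\Phi(v)=1+r\erf(v/\sqrt{2D})$, which is positive if
$|r|<1$. Equation (\ref{lang}) becomes
\begin{align}
\dot x&=x-x^3+\epsilon(xy)\,y+\sqrt{2D}\,\xi(t),\quad y=x(t-T),\nonumber\\
\epsilon(v)&=\sqrt{\frac{8D}{\pi}}\;
\frac{r\,e^{-v^2/2D}}{1+r\erf(v/\sqrt{2D})} .
\label{quartic}
\end{align}
This is the Langevin model of Ref.~\cite{tp} with the constant gain replaced
by a bounded gain that acts near the barrier. At $r=0$ the law (\ref{main})
describes the equilibrium process without feedback, whose averages we denote
by $\langle\cdot\rangle_0$. Since $V$ does not depend on $r$, any observable
$O$ of the segment obeys
\begin{equation}
\langle O\rangle=
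\frac{\big\langle O\,\{1+r\erf[x(0)x(T)/\sqrt{2D}]\}\big\rangle_0}
{1+r\big\langle\erf[x(0)x(T)/\sqrt{2D}]\big\rangle_0}.
\label{tilt}
\end{equation}
This holds for all $D$ and $T$, and it includes the motion inside the wells.

As $D\to0$, all equilibrium moments of $x-\sgn x$ vanish. The error function
in (\ref{tilt}) may then be replaced by $x(0)x(T)$, and $x(0)^2$ by one. With
$C_0(\tau)=\langle x(0)x(\tau)\rangle_0$, we obtain, uniformly in $T$ and
$0\le\tau\le T$,
\begin{equation}
\langle x(0)x(\tau)\rangle=
\frac{C_0(\tau)+rC_0(T-\tau)}{1+rC_0(T)}+o(1).
\label{limit}
\end{equation}
Inserting the Kramers form $C_0=e^{-\lambda\tau}$ gives Eq.~(10) of
Ref.~\cite{tp}, whose switching rates $p_{1,2}$ enter through
$\lambda=2\sqrt{p_1p_2}$ and
$r=(\sqrt{p_2}-\sqrt{p_1})/(\sqrt{p_2}+\sqrt{p_1})$. That formula is thus the
weak-noise limit of the exact result (\ref{tilt}).

The second example needs no special choice of the feedback. Let the force
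depend on the displacement $\Delta=x(t)-x(t-T)$,
\[
\dot x=-\nabla Q(\Delta)+\sqrt{2D}\,\xi(t),
\]
where $Q$ is smooth and $\nabla Q$ grows at most linearly. The kernel
$F=e^{-Q(x-y)/2D}$ satisfies (\ref{cond}) with $V=0$. Here $Z$ is infinite
because of translation invariance, but the derivation of (\ref{joint}) applies
equally to the unnormalized measure. That measure is the product of $dx(0)$
and a measure on the increments. The dynamics commutes with translations, so
the second factor is stationary. Whenever it can be normalized, the stationary
density of $\Delta$ is
\begin{equation}
P(\Delta)\propto\exp\left[-\frac{|\Delta|^2}{4DT}-\frac{Q(\Delta)}{2D}\right],
\label{disp}
\end{equation}
and at given $\Delta$ the segment is a Brownian bridge. For the multistable
phase oscillator $\dot x=\omega_0-\kappa\sin\Delta+\sqrt{2D}\,\xi$, the
exponent is $-(\Delta-\omega_0T)^2/4DT+\kappa\cos\Delta/2D$ up to a constant.
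An effective potential of this form was obtained in Ref.~\cite{dhuys} by an
approximate elimination of the delay. Equation (\ref{disp}) shows that it
gives the exact stationary distribution.

Next we consider the two-state model $s=\pm1$ with a bias $h$ and the
Arrhenius switching rate
\begin{equation}
w=p_0\exp\{-s(t)[h+Js(t-T)]\} .
\label{two}
\end{equation}
At $h=0$ this is the model of Ref.~\cite{tp}, with $p_{1,2}=p_0e^{\mp J}$. For
$h\ne0$ the equation for $\langle s\rangle$ is no longer closed. The rate
(\ref{two}) has the form (\ref{jump}) with $K=p_0\sigma^x$ and
$F(s,s')=e^{[Jss'+h(s+s')]/2}$. In terms of Pauli matrices,
\[
p_0e^{J/2}F=p_2\cosh h+H,\quad H=p_0\sigma^x+p_2\sinh h\;\sigma^z ,
\]
so $F$ commutes with $H$. The gap $\lambda$ of $H$, the ratio $r$ of the
eigenvalues of $F$, and the mean $m_0$ of $\sigma^z$ in the leading
eigenvector are
\begin{gather*}
\lambda=2\sqrt{p_1p_2+p_2^2\sinh^2h},\\
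r=\frac{2p_2\cosh h-\lambda}{2p_2\cosh h+\lambda},\qquad
m_0=\frac{2p_2\sinh h}{\lambda}.
\end{gather*}
For any bias and $0\le\tau\le T$, Eq.~(\ref{spec}) gives
\begin{align}
\langle s\rangle&=m_0\,\frac{1-re^{-\lambda T}}{1+re^{-\lambda T}},
\label{mag}\\
C(\tau)&=m_0^2+(1-m_0^2)\,
\frac{e^{-\lambda\tau}+re^{-\lambda(T-\tau)}}{1+re^{-\lambda T}} .
\label{cbias}
\end{align}

Now let the bias be a weak signal, $h(t)=\mu D^{-1}\cos\Omega t$. Write
$w=pe^{-sh}$, where $2p=p_1+p_2-(p_2-p_1)s(t)s(t-T)$. The mean
$m=\langle s\rangle$ obeys $\dot m=-2\langle sw\rangle$, that is,
\begin{align*}
\dot m={}&\big[(p_2-p_1)m(t-T)-(p_1+p_2)m\big]\cosh h\\
&+2\langle p\rangle\sinh h .
\end{align*}
Because relaxation is uniformly exponential, $\langle p\rangle$ differs by
$O(\mu)$ at long times from the unperturbed mean switching rate $\nu$. From
(\ref{cbias}) at $h=0$,
\[
2\nu=p_1+p_2-(p_2-p_1)C(T)
=\lambda\,\frac{1-re^{-\lambda T}}{1+re^{-\lambda T}} .
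\]
The homogeneous solutions decay, since $|p_2-p_1|<p_1+p_2$. The linear
response, defined as the time average of $m^2/\mu^2$ for $\mu\to0$, is
therefore
\begin{equation}
\eta=\frac1{2D^2}\,
\frac{(2\nu)^2}{|i\Omega+p_1+p_2-(p_2-p_1)e^{-i\Omega T}|^2} .
\label{resp}
\end{equation}
The static susceptibility $\nu/p_1$ given by the same equation for $m$ agrees
with the derivative of (\ref{mag}) at $h=0$. Equation (16) of Ref.~\cite{tp}
has $p_1+p_2$ in place of $2\nu$, because $\langle s(t)s(t-T)\rangle$ is
factorized there. The resonance frequencies are unaffected, but at long delay
the exact response is smaller by the factor $4p_1p_2/(p_1+p_2)^2$. This factor
is about $0.81$ for the parameters of Fig.~4 of that paper, and it tends to
zero for strong feedback.

Finally, we treat networks. Take a ring of $N\ge2$ two-state elements, each
driven by its own past and by that of one neighbor,
\begin{equation}
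w_i=p_0\exp[-x_i(J_1y_i+J_2y_{i+1})],
\label{ring}
\end{equation}
where $x_i=s_i(t)$ and $y_i=s_i(t-T)$. Here $K=p_0\sum_i\sigma_i^x$ and
$\ln F=\frac12\sum_ix_i(J_1y_i+J_2y_{i+1})$, so that $R=\sum_iw_i$ and
$\tilde R=p_0\sum_i\exp[-y_i(J_1x_i+J_2x_{i-1})]$. Expand each exponential
using $e^{-Js}=\cosh J-s\sinh J$. The terms that mix $x$ and $y$ cancel in the
difference, leaving
\[
R-\tilde R=p_0k\sum_i(y_iy_{i+1}-x_ix_{i+1}),
\]
with $k=\sinh J_1\sinh J_2$. Thus (\ref{cond}) holds with
\begin{equation}
H=p_0\sum_i\big(\sigma^x_i+k\,\sigma^z_i\sigma^z_{i+1}\big).
\label{tfim}
\end{equation}
Algebraically, this is the known commutation of the diagonal transfer matrix
of the planar Ising model with the quantum Ising chain \cite{baxter}.
Equations (\ref{trace}) and (\ref{all})--(\ref{res}) now apply for every $N$.
The case $N=2$, $J_1=J_2$ is the reversible model of Ref.~\cite{kmr}, for
which they supply the missing longer lags and residence times.

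As $T\to\infty$, the equal-time distribution $Z^{-1}(e^{TH}F)(x,x)$ of the
ring tends to the square of the leading eigenvector of (\ref{tfim}). If we
then let $N\to\infty$, Pfeuty's solution of that chain \cite{pfeuty} gives
\[
\lim_{|i-j|\to\infty}\langle s_is_j\rangle=
\begin{cases}(1-k^{-2})^{1/4},&k>1,\\[2pt] 0,&0\le k\le1 .\end{cases}
\]
In this order of limits, the one-dimensional network has an ordering
transition at $\sinh J_1\sinh J_2=1$.

Global coupling behaves differently. Suppose that $N$ identical elements
switch at positive rates depending on their own state and on the delayed sum
$M_y=\sum_iy_i$, and that the process is reversible. By the converse proved
above, the product of the forward and backward rates is constant, so
$w_i=p_0e^{-x_ig(M_y)}$ for some function $g$. Then $2\ln F=M_xg(M_y)$ up to a
function of $y$, and $R=p_0[N\cosh g(M_y)-M_x\sinh g(M_y)]$. The symmetry of
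$F$ and condition (\ref{cond}) require $M_x\phi(M_y)-M_y\phi(M_x)$ to have the
form $c(x)-c(y)$, both for $\phi=g$ and for $\phi=\sinh g$. Summing cyclically
over three states shows that any three points $(M,\phi(M))$ are collinear.
Hence $g$ and $\sinh g$ are both affine on the $N+1$ values of $M$. A straight
line meets the graph of $\sinh$ at most three times, so either $g$ is constant
or $N\le2$. The extension by time symmetry anticipated in Ref.~\cite{kmr} is
therefore impossible for three or more globally coupled elements.

In conclusion, the commutation relation (\ref{cond}) gives the complete
stationary law (\ref{main}) of a nonlinear system with white noise or random
jumps and a delay, with no small parameter. On finite graphs with two-way
transitions it covers all reversible systems. It extends the two-state
autocorrelation function to biased wells, to networks, and to continuous
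bistable motion at finite noise.

Some problems remain open. The quartic well with a constant gain
$\epsilon\neq0$ lies outside the class, although its two-state reduction lies
inside. Indeed, for $\ln F=[\epsilon xy-U(x)]/2D+f(y)$ the mixed derivative of
(\ref{cond}) gives $U''(x)=-2Df''(y)$, which forces $U$ to be quadratic. We
have not summed the series (\ref{pow}) in closed form, and we have not
obtained the spectrum of the continuous models. It would also be useful to
find a counterpart of (\ref{cond}) for several delays.

\end{document}
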